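\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
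\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}

\begin{document}
\title{Nilpotent modular categories and the Johnson filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mapping class group representations of a modular category are
shown to be trivial on a term of the Johnson filtration if and only
if the category is nilpotent. The nilpotency class of the category
is identified with the least $k$ for which the $k$-th term of the
lower central series of the Torelli group acts trivially in every
genus. For categories of odd dimension the same number is obtained
from the Johnson filtration. The doubles of finite groups and the
Ising category are discussed as examples.
\end{abstract}

\maketitle

\section{Introduction}

Modular categories are the algebraic input for the three-dimensional
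topological field theories of Reshetikhin and Turaev \cite{ReshT},
\cite{Tura}. In particular, a modular category $\C$ yields for every
genus $g$ a projective representation $\rho_g$ of the mapping class
group, the quantum representation, see \S \ref{ssec:RT}. The mapping
class group also has a classical sequence of quotients, coming from
its action on the nilpotent quotients of the fundamental group of the
surface. The kernels $J_g(1)\supseteq J_g(2)\supseteq\cdots$ form the
Johnson filtration \cite{John83}, which starts with the Torelli group
and the Johnson kernel. We solve the problem of determining the
modular categories whose quantum representations factor through one
of these classical quotients.

For the first term, i.e. for trivial actions of the Torelli group,
this problem is the subject of the recent paper of Chang, Ng and Wang
\cite{ChanNW}, and we claim no novelty for this case. For the higher
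terms we are only aware of information on examples. The abelian
theories give invariants that are determined by linking matrices, see
Murakami, Ohtsuki and Okada \cite{MuraOO}. For $SU(2)$ at level two
Wright \cite{Wrig} has described the action of the Torelli group by
the Birman-Craggs homomorphisms. For the double of a finite group one
obtains permutation representations, see Fjelstad and Fuchs
\cite{FjelF}. Li and Ruan \cite{LiR} have proved that $\rho_g$ has
finite image for every weakly group-theoretical modular category.
Finiteness of the image, however, does not imply that the kernel
contains a term of the Johnson filtration.

The answer is in terms of nilpotency of fusion categories, a property
of the fusion rules introduced by Gelaki and Nikshych \cite{GelaN} and
studied in the modular case by Drinfeld, Gelaki, Nikshych and Ostrik
\cite{DrinGNO2}. We prove that there is a $k$ for which $J_g(k)$ acts
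trivially in every genus if and only if $\C$ is nilpotent, see Theorem
\ref{thm:level}. By Theorem \ref{thm:nonuniform} it makes no
difference if $k$ is allowed to depend on $g$. The nilpotency class
has a topological meaning too. It is at most $k$ precisely when the
$k$-th term of the lower central series of the Torelli group acts
trivially, and this can be tested in any one genus $g\geq k+2$, see
Theorem \ref{thm:lcs}. If the dimension of $\C$ is odd, the same holds
for $J_g(k)$.

Both implications rest on the non-degeneracy of the pairing given by
the double braiding. In one direction it shows that if commutators of
length $i+1$ act trivially on a strand coloured by $W$, then
commutators of length $i$ act trivially on a strand coloured by a
constituent of $W\ot W^\ast$. We pass from the Torelli group to pure
braids by a variant of the embedding studied by Levine \cite{Levi99}.
In the other direction it allows us to push the colours of a surgery
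link down the central series of $\C$, one step at a time. The first
step involves only invertible objects, and it is familiar from the
refinements of quantum invariants, see Kirby and Melvin \cite{KirbM}
and Beliakova, Blanchet and Contreras \cite{BeliBC}. We iterate it
along the claspers of Goussarov and Habiro \cite{Habi},
\cite{GaroGP}.

Two finer questions are not settled. For a nilpotent category of even
dimension and class $c$ we only show that the first term of the
Johnson filtration acting trivially has index between $c$ and $8c^2$.
The Ising category shows that it can exceed $c$. Secondly, we only
prove for weakly integral categories that nilpotency can be tested in
a single genus $g\geq 3$ with no bound on $k$.

We end with an outline. Section \ref{sec:prelim} fixes the notation
and lists the properties of the Reshetikhin-Turaev construction that
we need. In section \ref{sec:pairing} we bound the nilpotency class
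using pure braids, and in section \ref{sec:surgery} we prove that the
bound is exact. Section \ref{sec:johnson} treats the Johnson
filtration. In section \ref{sec:primary} we drop the assumption that
$k$ is independent of the genus.

\section{Preliminaries on modular categories}\label{sec:prelim}

The algebraic background is collected in \S \ref{ssec:algebraic} and
the topological background in \S \ref{ssec:RT}. General references
are \cite{BakaK}, \cite{Tura} and, for mapping class groups,
\cite{FarbM}.

\subsection{Algebraic notions}\label{ssec:algebraic}

Throughout $\C\neq\Vect$ is a \emph{modular category} over the complex
numbers, i.e. a ribbon fusion category with invertible $S$-matrix. It
is not assumed to be unitary. We write $\Irr(\C)$ for the simple
objects up to isomorphism, $d_X$ for the dimension, $c_{X,Y}$ for the
braiding and $\theta$ for the twist. Coevaluations and evaluations are
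denoted by $\cup$ and $\cap$. The \emph{monodromy} is
\[
M_{X,Y}=c_{Y,X}\,c_{X,Y}=\theta_{X\ot Y}(\theta_X\ot\theta_Y)^{-1}.
\]
By Vafa's theorem \cite[\S 3.1]{BakaK} the twist and the monodromy
have finite order.

For a fusion subcategory $\D$ we let $K(\D)$ be its complexified
Grothendieck ring, and we put
\[
\Om_\D=\sum_{X\in\Irr(\D)}d_X\,X\in K(\D),\qquad
\dim\D=\sum_{X\in\Irr(\D)}d_X^2\neq0,\qquad \Om=\Om_\C .
\]
From $X\Om=d_X\Om$ we get
\begin{equation}\label{eq:absorb}
\Om_\D\,\Om=(\dim\D)\,\Om .
\end{equation}
The \emph{centraliser} $\D'$ consists of the objects $Y$ with
$M_{X,Y}=\id$ for all $X\in\D$. By M\"uger
\cite[Lemma~2.13, Thm.~3.2]{Muge} we have $\C'=\Vect$, $\D''=\D$, and
for simple $Y$
\begin{equation}\label{eq:killing}
\sum_{X\in\Irr(\D)}d_X\,(\tr_X\ot\id)(M_{X,Y})=
\begin{cases}(\dim\D)\,\id_Y,&Y\in\D',\\ 0,&Y\notin\D'.\end{cases}
\end{equation}

The \emph{adjoint subcategory} $\D_\ad$ is generated by the objects
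$X\ot X^\ast$, $X\in\Irr(\D)$. Since the fusion rules are commutative,
it is enough to let $X$ run through a set of simple generators of
$\D$. Put $\C^{(0)}=\C$ and $\C^{(j)}=(\C^{(j-1)})_\ad$. Following
\cite{GelaN}, $\C$ is \emph{nilpotent} if $\C^{(k)}=\Vect$ for some
$k$, and the least such $k$ is its \emph{class}. So class one means
that all simple objects are invertible. For simple $X$ and $Y$, the
object $X$ centralises $Y\ot Y^\ast$ if and only if $M_{X,Y}$ is a
scalar, see \cite[Prop.~3.22]{DrinGNO}. Hence, for simple objects
$X\in(\C^{(j)})'$ and $Y\in\C^{(j-1)}$ there is a non-zero number $z$
such that
\begin{equation}\label{eq:scalar}
M_{X,Y}=z\,\id,\qquad M_{X,Y^\ast}=z^{-1}\,\id .
\end{equation}
Finally, $\C$ is \emph{weakly integral} if its Frobenius-Perron
dimension is an integer.

The lower central series of a group $G$ is $\ga_1G=G$,
$\ga_{i+1}G=[G,\ga_iG]$. If $G$ acts by automorphisms on a group $F$,
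and trivially on $F/\ga_2F$, then
\begin{equation}\label{eq:andreadakis}
[\ga_iG,F]\subseteq\ga_{i+1}F,
\end{equation}
see \cite{Andr}.

\subsection{The Reshetikhin-Turaev construction}\label{ssec:RT}

Let $\Si_g$, $g\geq1$, be the closed oriented surface of genus $g$,
let $\Si_{g,1}$ be the complement of an open disc, and put
$F=\pi_1(\Si_{g,1})$. The \emph{Johnson filtration} is
\[
J_g(k)=\ker\bigl(\Mod(\Si_{g,1})\to\mathrm{Aut}(F/\ga_{k+1}F)\bigr),
\qquad k\geq1,
\]
and $\I_g=J_g(1)$ is the \emph{Torelli group}. By
\eqref{eq:andreadakis} we have $\ga_k\I_g\subseteq J_g(k)$. Extension
by the identity maps $\I_g$ onto the Torelli group $\T_g$ of the
closed surface. We view representations of $\Mod(\Si_g)$ as
representations of $\Mod(\Si_{g,1})$.

The Reshetikhin-Turaev construction assigns a vector space
$V(\Si;X_1,\ldots,X_n)$ to a surface with framed points, or boundary
circles, coloured by objects of $\C$. It assigns a linear map
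$Z(N,\Gamma)$ to a cobordism $N$ containing a coloured ribbon graph
$\Gamma$. Closed components may be coloured by elements of $K(\C)$,
and the product in $K(\C)$ corresponds to taking parallel copies. We
write $\doteq$ for equality up to a non-zero scalar, which allows us
to ignore the framing anomaly. Mapping cylinders give the projective
representation $\rho_g$ on $V_g=V(\Si_g)$, and a group of mapping
classes \emph{acts trivially} if it acts by scalars. We use three
standard properties, see \cite[Ch.~IV, V]{Tura},
\cite[Ch.~4, 5]{BakaK}.

\begin{enumerate}
\item[(T1)] Let $\Si_g$ be the double of a surface $S$ with $n$
boundary circles. Then
\[
V_g=\bigoplus_{X_1,\ldots,X_n\in\Irr(\C)}
V(S;X_1,\ldots,X_n)\ot V(S;X_1,\ldots,X_n)^\ast .
\]
Up to a scalar common to all summands, mapping classes of the two
copies of $S$ act on the two tensor factors, on the second one by the
contragredient representation. For a disc with $g$ holes the spaces
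are $\Hom(X_0,X_1\ot\cdots\ot X_g)$. Its mapping class group is
$P_g\times\Z^g$, with $P_g$ the pure braid group, and it acts by
braidings and twists. A Dehn twist acts by $\theta_X^{\pm1}$, where
$X$ is the colour of the curve.
\item[(T2)] If $N_L$ is obtained from $N$ by surgery on a framed link
$L$, then $Z(N_L)\doteq Z(N,L)$, where all components of $L$ are
coloured by $\Om$.
\item[(T3)] The operators $Z(\Si_g\times[0,1],\Gamma)$ span
$\End(V_g)$.
\end{enumerate}
For (T3) note that $V_g$ and its dual are spanned by graphs in
handlebodies, and that the connected sum of two handlebodies is
obtained from $\Si_g\times[0,1]$ by surgery.

\begin{example}\label{ex:group}
Let $\C$ be the representation category of the Drinfeld double of a
finite group $G$. Then $\rho_g$ is the permutation representation on
$\Hom(\pi_1\Si_g,G)/G$, see e.g. \cite{FjelF}. So $J_g(k)$ acts
trivially if $\ga_{k+1}G=1$.
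\end{example}

\begin{example}\label{ex:ising}
An Ising category has simple objects $\1,\psi,\sigma$ with
$\sigma\ot\sigma=\1\oplus\psi$, $\psi\ot\psi=\1$ and $\theta_\psi=-1$.
It is nilpotent of class two, and $\C^{(1)}$ is generated by $\psi$.
\end{example}

\section{Pairings and pure braids}\label{sec:pairing}

In this section we bound the class of $\C$ in terms of the action of
the Torelli group. The monodromy enters through the following pair of
morphisms, which are components of the Hopf pairing and its dual.

\begin{defn}\label{def:pairing}
For simple objects $X$ and $W$ we put
\begin{align*}
m_{X,W}&=(\id\ot M_{X,W}\ot\id)(\cup\ot\cup)\colon
\1\to(X^\ast\ot X)\ot(W\ot W^\ast),\\
\bar m_{X,W}&=(\cap\ot\cap)(\id\ot M_{X,W}^{-1}\ot\id)\colon
(X^\ast\ot X)\ot(W\ot W^\ast)\to\1 .
\end{align*}
\end{defn}

We need its well-known non-degeneracy in the following form.

\begin{lemma}\label{lem:nondeg}
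Let $W$ be simple and let $U$ be a simple constituent of
$W\ot W^\ast$. There exist a simple object $X$ and morphisms
$p\colon X^\ast\ot X\to U$ and $q\colon W\ot W^\ast\to U^\ast$ such
that $(p\ot q)\,m_{X,W}$ is the coevaluation $\1\to U\ot U^\ast$.
\end{lemma}

\begin{proof}
We first show that for $f\in\End(W\ot W^\ast)$
\begin{equation}\label{eq:inversion}
\sum_{X\in\Irr(\C)}d_X\,\bar m_{X,W}\,(\id\ot f)\,m_{X,W}
=\frac{\dim\C}{d_W}\,\tr(f).
\end{equation}
The left hand side is the value of the following ribbon graph. The
lower legs of the coupon $f$ are joined by a cup and the upper legs by
a cap. A circle coloured by $\Om$ runs once around the lower left leg
and once, in the opposite sense, around the upper left leg. This
circle bounds an untwisted strip to the left of the coupon,
perpendicular to the plane of the diagram, which is pierced by these
two legs only. By \eqref{eq:killing} with $\D=\C$ the circle can be
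replaced by $\dim\C$ times the projection $d_W^{-1}\cup\circ\,\cap$
onto the unit object. This cuts the two legs and reconnects them along
the two faces of the strip. The ends next to the coupon get joined,
and so do the two remote ends. What remains is the closure of $f$,
which proves \eqref{eq:inversion}.

The object $W\ot W^\ast$ is self-dual, so it contains $U^\ast$. Take
$f=iq$ with $i\colon U^\ast\to W\ot W^\ast$ and $qi=\id$. Then
$\tr(f)=d_U\neq0$, so $(\id\ot q)\,m_{X,W}\neq0$ for some $X$. By
duality this is a non-zero morphism $U\to X^\ast\ot X$, and we take
for $p$ a left inverse.
\end{proof}

Let $F_n\subset P_{n+1}$ be the normal subgroup of braids that become
trivial when the last strand is deleted. It is free on the standard
generators $A_{j,n+1}$, $1\leq j\leq n$, and $P_{n+1}$ acts trivially
on its abelianisation. Let $\mathcal S_i$ be the set of
$W\in\Irr(\C)$ such that $\ga_iF_n$ acts as the identity on
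$Y_1\ot\cdots\ot Y_n\ot W$ for all $n$ and all objects
$Y_1,\ldots,Y_n$.

\begin{prop}\label{prop:descent}
{\rm (i)} $\mathcal S_1=\{\1\}$.
\par\noindent
{\rm (ii)} If $W\in\mathcal S_{i+1}$, then every simple constituent of
$W\ot W^\ast$ belongs to $\mathcal S_i$.
\par\noindent
{\rm (iii)} In the definition of $\mathcal S_i$ it suffices to take
$n=i$.
\end{prop}

\begin{proof}
Part (i) says that $\C'=\Vect$.

For (ii) take $\be\in\ga_iF_n$ and put $Y=Y_1\ot\cdots\ot Y_n$. Write
$\be_A\in\End(Y\ot A)$ for the action of $\be$ when the last strand is
coloured by $A$. It is natural in $A$, and $\be_\1=\id$. Let
$\tilde\be\in P_{n+3}$ be obtained by doubling the last strand of
$\be$ and adding a straight strand on the right. Both operations are
homomorphisms, so $\tilde\be\in\ga_iP_{n+3}$. By
\eqref{eq:andreadakis} the commutator of $\tilde\be$ and $A_{n+2,n+3}$
lies in $\ga_{i+1}F_{n+2}$. Since $W\in\mathcal S_{i+1}$, the
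endomorphisms $\be_{X^\ast\ot X}\ot\id_W$ and $\id\ot M_{X,W}$ of
$Y\ot X^\ast\ot X\ot W$ commute for every $X$. Naturality gives
$\be_{X^\ast\ot X}(\id_Y\ot\cup)=\id_Y\ot\cup$, so that
\[
(\be_{X^\ast\ot X}\ot\id_{W\ot W^\ast})(\id_Y\ot m_{X,W})
=\id_Y\ot m_{X,W}.
\]
For a constituent $U$ choose $X$, $p$, $q$ as in Lemma
\ref{lem:nondeg}, and compose this identity with $\id_Y\ot p\ot q$.
Using naturality once more we find
$(\be_U\ot\id_{U^\ast})(\id_Y\ot\cup)=\id_Y\ot\cup$, i.e.
$\be_U=\id$.

For (iii), the case $n<i$ follows by colouring strands by $\1$. For
$n>i$ recall that $\ga_iF_n$ is the normal closure of the iterated
commutators of $i$ of the generators $A_{j,n+1}$. Such a commutator
involves at most $i$ strands besides the last one, and it passes over
all remaining strands. Sliding these to the left conjugates it to an
element of $\ga_iF_i$ placed on the last $i+1$ strands. This only
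permutes the colours $Y_j$.
\end{proof}

\begin{cor}\label{cor:braids}
If $\ga_{k+1}P_{k+2}$ acts as the identity on all tensor products of
$k+2$ simple objects, then $\C^{(k)}=\Vect$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:descent}(iii) we have
$\mathcal S_{k+1}=\Irr(\C)$. By (ii) and induction on $j\leq k$, the
category $\C^{(j)}$ has a set of simple generators contained in
$\mathcal S_{k+1-j}$. Now take $j=k$ and use (i).
\end{proof}

To connect this with the Torelli group, write $\Si_g$ as the double of
a disc with $g$ holes. Let
$\la,\la'\colon P_g\times\Z^g\to\Mod(\Si_g)$ be given by letting a
homeomorphism act on the first, respectively second, copy. The two
images commute, so $\de(\al)=\la(\al)\la'(\al)$ is a homomorphism.

\begin{lemma}\label{lem:doubling}
We have $\de(P_g)\subseteq\T_g$, and
$\la(\ga_{k+1}P_g)\subseteq\ga_k\T_g$ for all $k\geq1$.
\end{lemma}

\begin{proof}
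The group $P_g\times\Z^g$ is generated by Dehn twists. Both copies of
a curve are homologous to the same sum of boundary circles, and the
two halves of $\Si_g$ have opposite orientations. So $\de$ maps a Dehn
twist to the product of a positive and a negative twist about
homologous curves, which lies in $\T_g$. Sums of boundary circles have
zero intersection numbers, so the image of $\la$ acts on $H_1(\Si_g)$
through an abelian group. This proves the second statement for $k=1$.
The general case follows by induction from
$\la([\al,\be])=[\de(\al),\la(\be)]$.
\end{proof}

\begin{prop}\label{prop:lower}
If $\ga_k\I_g$ acts trivially for some $g\geq k+2$, then
$\C^{(k)}=\Vect$.
\end{prop}

\begin{proof}
Take $\be\in\ga_{k+1}P_g$. By Lemma \ref{lem:doubling} and (T1), $\be$
acts by one and the same scalar on all spaces
$\Hom(X_0,X_1\ot\cdots\ot X_g)$. Taking all colours equal to $\1$
shows that the scalar is $1$. Since $P_{k+2}\subseteq P_g$, Corollary
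\ref{cor:braids} applies.
\end{proof}

\section{Surgery for nilpotent categories}\label{sec:surgery}

The converse of Proposition \ref{prop:lower} is the content of Theorem
\ref{thm:lcs}. It follows from the invariance of $Z$ under certain
surgeries. The same method gives invariance under homology cobordism,
which is used in \S \ref{sec:johnson}.

\begin{thm}\label{thm:lcs}
For a modular category $\C$ and $k\geq1$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\C$ is nilpotent of class at most $k$.
\item[(ii)] $\ga_k\I_g$ acts trivially for every $g$.
\item[(iii)] $\ga_k\I_g$ acts trivially for some $g\geq k+2$.
\end{enumerate}
In particular, if $\C$ has class $c$, then the group $\rho_g(\I_g)$ is
nilpotent of class exactly $c-1$ for all $g\geq c+1$.
\end{thm}

We first recall what we need from \cite{Habi}, \cite{GaroGP}. A
\emph{$Y_l$-tree} in a $3$-manifold is a tree clasper with $l$
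trivalent nodes and $l+2$ leaves, the leaves being framed knots. It is
\emph{linear} if all nodes lie on one path. It determines a framed
link, and surgery on the tree means surgery on this link. Every leaf
contributes one component, every node contributes three $0$-framed
Borromean rings, one for each incident edge, and the two components at
the ends of an edge are clasped once along that edge. Surgeries on
$Y_l$-trees generate \emph{$Y_l$-equivalence}. We use the following
results, for which we also refer to \cite{HabiM} and
\cite[App.~E]{Ohts}.
\begin{enumerate}
\item[(C1)] If a leaf bounds a disc that induces its framing and
misses the rest of the tree, then the surgery does not change the
manifold.
\item[(C2)] Up to $Y_{l+1}$-equivalence, surgery on a $Y_l$-tree can
be replaced by surgery on a disjoint union of linear $Y_l$-trees. This
follows from the AS and IHX relations.
\item[(C3)] The mapping cylinder of an element of $\ga_k\I_g$ is
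$Y_k$-equivalent to $\Si_{g,1}\times[0,1]$.
\end{enumerate}
A \emph{homology cylinder} is a cobordism $N$ from $\Si_{g,1}$ to
itself for which the two inclusions of $\Si_{g,1}$ induce the same
isomorphism in integral homology. Gluing in the product of a disc and
an interval gives an operator $Z(N)$ on $V_g$.

\begin{prop}\label{prop:invariance}
Assume $\C^{(k)}=\Vect$, and let $N$, $N'$ be homology cylinders.
\par\noindent
{\rm (i)} If $N$ and $N'$ are $Y_k$-equivalent, then
$Z(N)\doteq Z(N')$.
\par\noindent
{\rm (ii)} If $N$ and $N'$ are smoothly homology cobordant relative to
the boundary, then $Z(N)\doteq Z(N')$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:lcs}]
Proposition \ref{prop:invariance}(i) and (C3) show that (i) implies
(ii). Clearly (ii) implies (iii), and (iii) implies (i) by Proposition
\ref{prop:lower}. For the last statement take $k=c$ and, if $c\geq2$,
also $k=c-1$.
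\end{proof}

Both parts of Proposition \ref{prop:invariance} come from the next
lemma.

\begin{lemma}\label{lem:absorb}
Let $L\subset N$ be a framed link coloured by elements of $K(\C)$, and
let $j\geq1$. Assume that a component $L_0$ is coloured by $\Om$ and
bounds an embedded disc $\Delta$ inducing its framing. Assume that the
interior of $\Delta$ meets $L$ transversally in
\begin{enumerate}
\item[(i)] one distinguished point, on a component $L_1\neq L_0$, and
\item[(ii)] pairs of further points of opposite signs, each pair lying
on one component whose colour is in $K(\C^{(j-1)})$.
\end{enumerate}
Then $Z(N,L)$ does not change if all simple objects outside $\C^{(j)}$
are deleted from the colour of $L_1$.
\end{lemma}

\begin{proof}
Put $\E=(\C^{(j)})'$. Add to $L$ a parallel copy of $L_0$ inside
$\Delta$, coloured by $\Om_\E$. By \eqref{eq:absorb} this multiplies
$Z(N,L)$ by $\dim\E$. On the other hand, expand all colours into
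simple objects. The new circle, now coloured by $X\in\Irr(\E)$,
encircles the strands passing through $\Delta$. By \eqref{eq:scalar}
it can be moved across the two strands of a pair in (ii) at the cost
of factors $z$ and $z^{-1}$. So it can be replaced by a small meridian
of $L_1$. Summing over $X$ and using \eqref{eq:killing}, we get
$\dim\E$ times the projection of the colour of $L_1$ onto
$K(\E')=K(\C^{(j)})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:invariance}]
For (i) we first consider a tree containing a path through at least
$k$ nodes. Extending the path, we can assume that it runs through
nodes $v_1,\ldots,v_r$, $r\geq k$, and ends in a leaf. Colour the
associated link by $\Om$. Let $B_j$ be the ring at $v_j$ belonging to
the edge by which the path leaves $v_j$, and let $A_{j+1}$ be the
component clasped with $B_j$. So $A_{j+1}$ is a ring at $v_{j+1}$ for
$j<r$, and $A_{r+1}$ comes from the final leaf. Let $A_1$ be a ring at
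$v_1$ other than $B_1$.

If $A_j$ is erased, the other two rings at $v_j$ come apart. Hence
$B_j$ bounds a disc in a neighbourhood of the tree which induces its
framing, meets $A_{j+1}$ once, and otherwise meets only $A_j$. The
intersections with $A_j$ cancel algebraically, since Borromean rings
have zero linking numbers. We apply Lemma \ref{lem:absorb} for
$j=1,\ldots,r$ in turn, with $L_0=B_j$ and $L_1=A_{j+1}$. At the
$j$-th step $B_j$ still has colour $\Om$ and $A_j$ has colour
$\Om_{\C^{(j-1)}}$, so the colour of $A_{j+1}$ can be replaced by
$\Om_{\C^{(j)}}$. In the end $A_{r+1}$ is coloured by $\1$, so it can
be erased.

The coloured link that is left does not depend on the final leaf. We
obtain the same link from the tree in which this leaf is replaced by a
small $0$-framed unknot. By (T2) and (C1), surgery on the original
tree changes $Z$ only by a non-zero scalar.

This covers all linear $Y_l$-trees with $l\geq k$. It also covers all
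$Y_l$-trees with $l=2^k$, since such a tree has a path through $k$
nodes. Now (C2) and downward induction on $l$ show that
$Y_l$-equivalence preserves $Z$ up to a non-zero scalar for
$k\leq l\leq2^k$. This proves (i).

For (ii) choose a handle decomposition of the homology cobordism
relative to $N$ with handles of index $1$, $2$, $3$ only. The handle
complex $\Z^b\to\Z^{a+b}\to\Z^a$ is a short exact sequence. After
sliding $2$-handles we can assume that the first $a$ of them map to
the standard basis of $\Z^a$ and the others span the kernel. Let $N''$
be the level reached after attaching the $1$-handles and the first $a$
$2$-handles. Then $N''$ is obtained from $N$ by surgery on a link
\[
U_1\cup\cdots\cup U_a\cup R_1\cup\cdots\cup R_a ,
\]
where the $U_i$ bound disjoint discs $\Delta_i$ inducing their
framings, and the matrix of algebraic intersection numbers
$\Delta_i\cdot R_l$ is the identity. Turning the rest of the cobordism
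upside down and sliding $2$-handles again, we see that $N''$ is
obtained from $N'$ in the same way. So it suffices to show
$Z(N'')\doteq Z(N)$.

Colour the link by $\Om$. If all $R_l$ have colours in
$K(\C^{(j-1)})$, then Lemma \ref{lem:absorb} applies to $L_0=U_i$,
$L_1=R_i$ for each $i$. By induction on $j$ all $R_l$ can be coloured
by $\Om_{\C^{(k)}}=\1$, and then erased. The remaining unlink
contributes the factor $(\dim\C)^a$, and (T2) finishes the proof.
\end{proof}

\subsection{Doubles of finite groups}

The restriction on the genus in Theorem \ref{thm:lcs}(iii) cannot be
dropped. Take $G$ of class two in Example \ref{ex:group}. The group
$\T_2$ is generated by twists about separating curves. Such a twist
changes a homomorphism $\pi_1\Si_2\to G$ by conjugating the images of
some generators with a commutator, and commutators are central in $G$.
So $\I_2$ acts trivially. However, $G$ has an irreducible
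representation of dimension greater than one, so $\C$ is not of class
one. Hence the bound $g\geq k+2$ is optimal for $k=1$.

\section{The Johnson filtration}\label{sec:johnson}

The group $J_g(k)$ is in general larger than $\ga_k\I_g$, so Theorem
\ref{thm:lcs} does not show that any of its terms acts trivially. We
bridge this difference by letting the fundamental group of the surface
act on the spaces attached to surfaces with coloured points.

\begin{defn}\label{def:level}
The Johnson level $\ell(\C)$ is the least $k\geq1$ such that $J_g(k)$
acts trivially for all $g$. We put $\ell(\C)=\infty$ if there is no
such $k$.
\end{defn}

\begin{thm}\label{thm:level}
A modular category $\C$ has finite Johnson level if and only if it is
nilpotent. If $\C$ is nilpotent of class $c$, then
\begin{enumerate}
\item[(i)] $c\leq\ell(\C)\leq8c^2$,
\item[(ii)] every element of $\rho_g(J_g(c))$ has order a power of $2$,
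\item[(iii)] $\ell(\C)=c$ if $\dim\C$ is odd.
\end{enumerate}
\end{thm}

Let $D\subset\Si_g$ be the disc formed by the complement of
$\Si_{g,1}$ and a collar of its boundary. We represent elements of
$\Mod(\Si_{g,1})$ by diffeomorphisms that are the identity on $D$. Fix
framed points $x$ in the collar and $y$ outside $\Si_{g,1}$. Let $\Pi$
be the fundamental group of the unit tangent bundle of $\Si_{g,1}$,
based at $x$. A nowhere vanishing vector field gives an isomorphism
$\Pi\cong F\times\Z$. Moving $x$ along $w\in\Pi$ gives a framed braid
in $\Si_g\times[0,1]$, and hence an operator $P(w)$ on
$V(\Si_g;X,Y)$. This is a linear representation of $\Pi$. Writing
$\rho(f)$ for the operator of the mapping cylinder of $f$, the
topological invariance of $Z$ gives
\begin{equation}\label{eq:covariance}
\rho(f)\,P(w)\,\rho(f)^{-1}=P(f_\ast w),\qquad f\in\Mod(\Si_{g,1}).
\end{equation}

\begin{lemma}\label{lem:push}
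If $\C^{(c)}=\Vect$, then $P(w)=\id$ for all $w\in\ga_{8c^2}\Pi$ and
all objects $X$, $Y$.
\end{lemma}

\begin{proof}
Remove small discs around $x$ and $y$ and take the double, which is a
closed surface of genus $h=2g+1\geq3$. Pushing the disc around $x$ in
the first copy gives a homomorphism $\Pi\to\Mod(\Si_h)$. By (T1) the
resulting action on $V_h$ is, up to a scalar, the sum of the operators
$P(w)\ot\id$ over all simple $X$, $Y$.

Let $t$ be the boundary of the disc around $x$. The image of $\Pi$ is
generated by the Dehn twist $T_t$ and by products $T_aT_b^{-1}$, where
$a$, $b$, $t$ bound a pair of pants. Put $H=H_1(\Si_h)$. Since
$[a]=[b]+[t]$ for suitable orientations, the augmentation ideal
$\mathfrak a$ of $\Z\Pi$ satisfies
\[
\mathfrak aH\subseteq[t]^\perp,\qquad
\mathfrak a[t]^\perp\subseteq\Z[t],\qquad \mathfrak a[t]=0 .
\]
So $\mathfrak a^3H=0$, and $\ga_3\Pi$ maps into $\T_h$.

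If two modules are annihilated by $\mathfrak a^r$ and $\mathfrak a^s$,
then their tensor product is annihilated by $\mathfrak a^{r+s-1}$. So
$\mathfrak a^{2i+1}$ annihilates $\Lambda^iH$. By Johnson
\cite{John85b}, the abelianisation $H_1(\T_h)$ has an invariant
filtration of length four whose successive quotients are quotient
modules of $\Lambda^3H$, $\Lambda^2H$, $H$ and $\Z$. It is therefore
annihilated by $\mathfrak a^{7+5+3+1}=\mathfrak a^{16}$. The module
$\ga_j\T_h/\ga_{j+1}\T_h$ is a quotient of $H_1(\T_h)^{\ot j}$, so it
is annihilated by $\mathfrak a^{15j+1}$. Hence, if $\ga_r\Pi$ maps
into $\ga_j\T_h$, then $\ga_{r+15j+1}\Pi$ maps into $\ga_{j+1}\T_h$.
Since
\[
3+\sum_{j=1}^{c-1}(15j+1)\leq8c^2,
\]
the group $\ga_{8c^2}\Pi$ maps into $\ga_c\T_h$. By Theorem
\ref{thm:lcs}, for $w$ in this group $P(w)$ is a scalar independent of
the simple objects $X$, $Y$. The choice $X=Y=\1$ shows that it equals
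$1$. The statement for arbitrary objects follows by additivity.
\end{proof}

For part (ii) of the theorem we use the group $\mathcal H$ of smooth
homology cobordism classes of homology cylinders over $\Si_{g,1}$, see
\cite{Levi01}. It acts on the groups $F/\ga_{n+1}F$, extending the
action of $\I_g$. Let $\mathbb J(n)$ be the kernel of this action, and
let $\mathbb Y(n)$ be the subgroup of classes of cylinders that are
$Y_n$-equivalent to the product. Then $\mathbb Y(1)=\mathcal H$ and
$\mathbb Y(n)\subseteq\mathbb J(n)$. Moreover, the kernel of
\begin{equation}\label{eq:CST}
\mathbb Y(n)/\mathbb Y(n+1)\longrightarrow\mathbb J(n)/\mathbb J(n+1)
\end{equation}
is a finite $2$-group for every $n\geq1$. For $n=1$ this follows from
the work of Habiro \cite{Habi} and Massuyeau and Meilhan \cite{MassM}.
For $n\geq2$ it is due to Conant, Schneiderman and Teichner
\cite{ConaST}, \cite{ConaST2}, building on Levine \cite{Levi01}.

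\begin{proof}[Proof of Theorem \ref{thm:level}]
If $J_g(k)$ acts trivially for all $g$, then so does $\ga_k\I_g$. By
Theorem \ref{thm:lcs}, $\C$ is nilpotent of class at most $k$. This
proves one implication and the lower bound in (i).

Assume now that $\C$ has class $c$, and take $f\in J_g(8c^2)$.
Elements of $J_g(2)$ preserve winding numbers, because the
Chillingworth homomorphism factors through the first Johnson
homomorphism, see \cite{John80}. So $f$ acts on $\Pi=F\times\Z$ as
$f_\ast\times\id$, and $(f_\ast w)w^{-1}\in\ga_{8c^2}\Pi$ for all
$w\in\Pi$. By \eqref{eq:covariance} and Lemma \ref{lem:push},
$\rho(f)$ commutes with all operators $P(w)$.

Write $\Si_g$ as the union of $D$, of $2g$ bands attached to $D$, and
of one more disc. A coloured ribbon graph $\Gamma$ in
$\Si_g\times[0,1]$ can be isotoped so that it avoids the last disc and
consists of parallel strands over each band. These can be fused into a
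single strand coloured by their tensor product. We let the $2g$
strands so obtained traverse their bands during disjoint intervals of
the height function. During each of these intervals we fuse all other
strands into one, placed at $y$. This writes
$Z(\Si_g\times[0,1],\Gamma)$ as a composition of operators $P(w)$ and
of operators of graphs contained in $D\times[0,1]$. The latter
intertwine the operators $\rho(f)$, since $f$ is the identity on $D$.
So $\rho_g(f)$ commutes with $Z(\Si_g\times[0,1],\Gamma)$, and it is a
scalar by (T3). This proves (i) and the other implication.

For (ii) take $f\in J_g(c)$, so its class in $\mathcal H$ lies in
$\mathbb J(c)$. For $n<c$, an element of
$\mathbb Y(n)\cap\mathbb J(c)$ represents an element of the kernel of
\eqref{eq:CST}. Starting with $n=1$, we find by induction that the
class of $f^{2^r}$ lies in $\mathbb Y(c)$ for some $r$. So the mapping
cylinder of $f^{2^r}$ is homology cobordant to a cylinder that is
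$Y_c$-equivalent to the product. By Proposition \ref{prop:invariance},
$\rho_g(f)^{2^r}$ is a scalar.

For (iii) we use the Cauchy theorem of Bruillard, Ng, Rowell and Wang
\cite[Thm.~3.9]{BruiNRW}. It states that the order of $\theta$ and the
norm of the algebraic integer $\dim\C$ have the same prime divisors.
So $\theta$ has odd order, and by (T1) so do the images of all Dehn
twists. The group $\T_g$ is generated by separating twists and by
bounding pair maps, and the latter are products of two commuting
twists. Hence $\rho_g(\I_g)$ is generated by elements of odd order. It
is nilpotent by Theorem \ref{thm:lcs}, so all its elements have odd
order. By (ii), $J_g(c)$ acts trivially.
\end{proof}

\subsection{The Johnson kernel and the Ising category}

The prime $2$ is a true exception in Theorem \ref{thm:level}. Let
$\mathcal L=\bigoplus_{X\in\Irr(\C)}X\ot X^\ast$. A curve separating
$\Si_g$ into pieces of genus $h$ and $g-h$ can carry the colour $W$
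precisely when $W$ occurs in both $\mathcal L^{\ot h}$ and
$\mathcal L^{\ot(g-h)}$. These colours include $\1$ and lie in
$\C_\ad$, and they exhaust $\Irr(\C_\ad)$ when $h$ and $g-h$ are
large. For $g\geq3$ the group $J_g(2)$ is generated by separating
twists \cite{John85a}. Triviality of its action passes to smaller
genus, since $V_g$ is a summand of $V_{g+1}$. So $\ell(\C)\leq2$ if
and only if $\theta=\id$ on $\C_\ad$. The Ising category of Example
\ref{ex:ising} fails this condition, so its Johnson level is larger
than its class.

\section{Primary decomposition}\label{sec:primary}

So far the genus has been large compared with the depth in the
filtration. In this section we only assume that the image of the
Torelli group is nilpotent, with no bound on its class. The
decomposition of a finite nilpotent group into its Sylow subgroups
then induces a decomposition of $\C$. For categories already known to
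be nilpotent such a decomposition is due to \cite{DrinGNO2}.

\begin{thm}\label{thm:nonuniform}
For a modular category $\C$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\C$ is nilpotent.
\item[(ii)] For every $g$ some term $J_g(k)$ acts trivially.
\item[(iii)] For every $g$ the group $\rho_g(\I_g)$ is nilpotent.
\end{enumerate}
If $\C$ is weakly integral, it suffices to assume {\rm (ii)} or
{\rm (iii)} for a single $g\geq3$.
\end{thm}

\begin{prop}\label{prop:primary}
Assume that $P_3$ has nilpotent image in $\mathrm{Aut}(X\ot Y\ot W)$
for all simple $X$, $Y$, $W$. Then $\C$ is a Deligne product of
modular subcategories on each of which $\theta$ has prime power order.
\end{prop}

\begin{proof}
The image $G$ of $P_3$ in the product of these finitely many groups is
nilpotent and generated by three elements of finite order. So it is
finite, and for a prime $p$ the map $u\mapsto u^{(p)}$ taking an
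element to its $p$-part is a homomorphism. By additivity $P_3$ acts
through $G$ on any threefold tensor product. Taking $p$-parts in
\begin{equation}\label{eq:hexagon}
M_{X,Y\ot W}=(c_{Y,X}\ot\id)(\id\ot M_{X,W})(c_{Y,X}^{-1}\ot\id)
\cdot(M_{X,Y}\ot\id)
\end{equation}
we see that $M^{(p)}$ also satisfies \eqref{eq:hexagon}. It is
natural, being a fixed power of $M$. This means that
$Y\mapsto c_{Y,X}^{-1}M^{(p)}_{X,Y}$ is a half-braiding on $X$.

Let $X$ be simple. The centre of $\C$ is
$\C\boxtimes\C^{\mathrm{rev}}$ by \cite[Thm.~7.10]{Muge2}. So
$X\cong B\ot A$ for simple objects $A$, $B$, in such a way that our
half-braiding is given by the braiding on $A$ and by the reversed
braiding on $B$. In other words, $M^{(p)}_{X,Y}=\id_B\ot M_{A,Y}$.
Since
\[
M_{B\ot A,Y}=(\id\ot c_{Y,A})(M_{B,Y}\ot\id)(\id\ot c_{Y,A}^{-1})
\cdot(\id\ot M_{A,Y}),
\]
the order of $M_{A,Y}$ is a power of $p$ and the order of $M_{B,Y}$ is
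prime to $p$, for all $Y$.

Let $\C_p$ and $\C_{p'}$ consist of all objects with the first,
respectively second, of these properties. They are closed under direct
sums and subobjects, and under tensor products because $G$ is
nilpotent. So they are fusion subcategories. They centralise each
other, since a monodromy between them has order both a power of $p$
and prime to $p$. We have just seen that together they generate $\C$.
Hence both are modular and $\C\simeq\C_p\boxtimes\C_{p'}$, see
\cite[Thm.~4.2]{Muge}.

On $\C_p$ the part of $\theta$ of order prime to $p$ is a tensor
automorphism of the identity functor, i.e. a half-braiding on $\1$. By
the description of the centre of $\C_p$ it equals the monodromy with
an invertible object of $\C_p$. So its order is also a power of $p$,
and it is trivial. Finally, choose $p$ dividing the order of some
monodromy. Then $\C_p\neq\Vect$, and we can apply induction on the
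number of simple objects to $\C_{p'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonuniform}]
Theorem \ref{thm:level} shows that (i) implies (ii). For each $g$,
(ii) implies (iii) because $\ga_k\I_g\subseteq J_g(k)$.

Assume that $\rho_g(\I_g)$ is nilpotent for some $g\geq3$. By Lemma
\ref{lem:doubling} it contains $\rho_g(\de(P_g))$. By (T1) this
subgroup acts, up to a scalar, by conjugation on the endomorphisms of
each space $\Hom(X_0,X_1\ot\cdots\ot X_g)$. So the projective image of
$P_g$ on such a space is nilpotent, and then so is the linear image,
which is a central extension. In particular Proposition
\ref{prop:primary} applies.

Suppose that $\C$ is weakly integral. Then so are the factors in
Proposition \ref{prop:primary}, and their dimensions equal their
Frobenius-Perron dimensions, see \cite[Prop.~8.24, 8.27]{EtinNO}. By
the Cauchy theorem these integers are prime powers. A fusion category
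of prime power Frobenius-Perron dimension is nilpotent, see
\cite[Thm.~8.28]{EtinNO} and \cite{GelaN}. So $\C$ is nilpotent, which
proves the last statement.

It remains to derive weak integrality from (iii). For every $n$ the
image of $P_n$ on a tensor product of $n$ simple objects is nilpotent
and generated by finitely many elements of finite order, so it is
finite. Hence all braid group representations associated with $\C$
have finite image, i.e. $\C$ has property F. Asher, Berean-Dutcher,
Cordova, Parra-Martinez and Tuddenham \cite{AsheBCPT} have proved that
a modular category with property F is weakly integral, see also
\cite{LiR2}.
\end{proof}

\end{document}
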